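\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newenvironment{proof}{\noindent\emph{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\vect}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Smooth Potentials and Optimal Policies in Scheduling Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider scheduling games on $m$ unrelated machines. Every job selects a machine so as to finish as early as it can, and the social cost is the $\ell_k$-norm of the completion times. For all $m$ and all $1\le k\le\infty$ we determine, up to an absolute constant, the smallest price of anarchy that local policies can achieve. It is $\Theta(\kappa/\log\kappa)$, where $\kappa=2+\min\{k,\ln m\}$. It is attained by anonymous policies that induce potential games and have constant price of stability. The lower bound holds for every local mechanism, with no assumption of symmetry, anonymity or independence of irrelevant alternatives.

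First, for finite $k$, we give a strongly-local policy with price of anarchy $(1+o(1))k/\ln k$ and price of stability $1+o(1)$ as $k\to\infty$. This improves the bound $O(k)$ of Cohen, D\"urr and Thang.

Second, for the makespan, we give a local policy with price of anarchy $O(\log m/\log\log m)$ and price of stability at most $1+\varepsilon$, for any fixed $\varepsilon>0$ and large $m$. The best previous bound for a policy that guarantees a pure Nash equilibrium was $O(\log m)$.
\end{abstract}

\section{Introduction}

When the users of a system pick their own resources, the designer controls only the way each resource serves those who picked it. A good rule should lead the users to a stable state, and every stable state should be efficient.

In a game with costs $c_j$, a profile $\vect x=(x_1,\dots,x_n)$ is a \emph{pure Nash equilibrium} if $c_j(\vect x)\le c_j(x'_j,x_{-j})$ for every player $j$ and every strategy $x'_j$. All equilibria in this paper are pure. We speak of a \emph{potential game} if every sequence of improving unilateral moves is finite, and so can be continued to an equilibrium. The \emph{price of anarchy} (PoA) compares the social cost of the worst equilibrium with the optimum, and the \emph{price of stability} (PoS) does the same for the best equilibrium. For a policy, both ratios are taken in the worst case over instances.

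For scheduling on unrelated machines, the known policies with the smallest PoA do not induce potential games, and the known lower bounds cover only restricted classes of policies. We remove both limitations.

\subsection{Coordination Mechanisms in Scheduling Games}

There are $n$ jobs and $m$ machines. Job $j$ has a weight $w_j>0$ and a processing time $p_{ij}\in(0,\infty]$ on machine $i$. Its strategies are the machines with $p_{ij}<\infty$, and we assume that $q_j:=\min_i p_{ij}$ is finite. We write $\vect x(i)$ for the set of jobs that choose machine $i$ in profile $\vect x$. The cost $c_j(\vect x)$ of job $j$ is its completion time. The social cost is
\[
C(\vect x)=\Big(\sum_j w_j c_j^k(\vect x)\Big)^{1/k}\quad(1\le k<\infty),
\qquad C(\vect x)=\max_j c_j(\vect x)\quad(k=\infty).
\]
The second objective is the \emph{makespan}. Our upper bounds hold for arbitrary weights, and our lower bounds use unit weights.

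A \emph{coordination mechanism} gives each machine a \emph{policy}, which sets the completion times of the jobs on that machine.
\begin{itemize}
\item A policy is \emph{local} if it uses only the data of the jobs on its own machine: their weights, their identities and their processing times on all machines.
\item It is \emph{strongly-local} if, among the processing times, it uses only those on its own machine.
\item It is \emph{anonymous} if it uses no identities, not even to break ties.
\end{itemize}

As in \cite{Car,CF,CDT}, preemption and idle time are allowed. Completion times are then \emph{feasible} if, for every machine and every $t$, the jobs of that machine with $c_j\le t$ have total processing time at most $t$. This holds whenever the jobs of each machine can be ordered so that $c_j$ is at least the total processing time of $j$ and its predecessors. We denote by $\OPT$ the minimum social cost over all assignments and all feasible completion times.

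\subsection{Overview \& Contributions}

\begin{theorem}\label{thm:main}
Let $m\ge2$, $1\le k\le\infty$ and $\kappa=2+\min\{k,\ln m\}$.
\begin{enumerate}
\item[(a)] There is an anonymous local policy that induces potential games and has PoA $O(\kappa/\log\kappa)$ and PoS $O(1)$.
\item[(b)] Every local mechanism has PoA $\Omega(\kappa/\log\kappa)$.
\end{enumerate}
The implied constants are absolute.
\end{theorem}

The upper bounds come from the smoothness argument of Roughgarden \cite{Rou}, applied to one new set function. Suppose that each job pays its marginal contribution to a function $\phi$ of the jobs on its machine. Then the game has a potential. The natural choice $\phi=L^d$, where $L$ is the load, gives only a ratio of order $d$. The reason is that a machine with one large job collects $L^d$ in total, and already charges about as much to a newcomer of size $L/d$.

We add to $L^d$ a second term, which is large when a few jobs carry the load and is \emph{unaffected} by small newcomers. It raises the total payment on every machine to at least $d^{1-o(1)}L^d$, and this gains a factor $\ln d$. Its effect on the $d$-th root of $\phi$ is only a factor $1+o(1)$, so the best equilibrium stays close to optimal.

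In detail, we prove the following.
\begin{enumerate}
\item For finite $k$, the strongly-local policy \textsf{Layer} has PoA at most $(1+o(1))k/\ln k$ and PoS $1+o(1)$ (Theorem~\ref{thm:layer}). The leading constant is optimal among anonymous strongly-local policies with PoS $1+o(1)$ (Theorem~\ref{thm:sharp}).
\item Part (b) holds even if the machines use different policies, know their own indices, read job identities and randomize (Theorem~\ref{thm:lower}).
\item For the makespan, the local policy \textsf{Margin} has PoA $O(\log m/\log\log m)$ and PoS arbitrarily close to $1$ for large $m$ (Theorem~\ref{thm:margin}). A variant, \textsf{Block}, covers the range $\ln m\le k<\infty$ (Theorem~\ref{thm:block}). Together with \textsf{Layer}, used for $k\le\ln m$, these policies prove part (a).
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tabular}{|l|l|c|c|c|}
\hline
\emph{Objective} & \emph{Policy} & \emph{Potential game} & \emph{PoA} & \emph{PoS}\\ \hline
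$\ell_k$ & \textsf{SPT} \cite{CDT,CDTw} & yes & $\Theta(k)$ & \\
 & \textsf{Layer} & yes & $(1+o(1))k/\ln k$ & $1+o(1)$\\ \hline
$\ell_k$, $k\ge\ln m$ & \textsf{Block} & yes & $O(\log m/\log\log m)$ & $O(1)$\\ \hline
$\ell_\infty$ & \textsf{Balance} \cite{CDT} & yes & $O(\log m)$ & $\Theta(\log m)$\\
 & \textsf{BCOORD} \cite{Car} & no & $O(\log m/\log\log m)$ & \\
 & \textsf{DCOORD} \cite{CF} & yes & $O(\log m)$ & $O(1)$\\
 & \textsf{Margin} & yes & $O(\log m/\log\log m)$ & $1+\varepsilon$\\ \hline
\end{tabular}
\caption{The three new policies and the best earlier ones.}
\end{figure}

We do not determine the leading constant for general local mechanisms. For the makespan, and for large $k$ with $m$ unrestricted, our bounds differ by a factor $2e+o(1)$. Our policies take $k$ or $m$ as parameters, and we prove no polynomial bound on the time needed to reach an equilibrium.

\subsection{Related results}

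Coordination mechanisms are due to Christodoulou, Koutsoupias and Nanavati \cite{CKN}, and were first studied on unrelated machines by Immorlica et al.\ \cite{ILMS}. For the makespan, Azar et al.\ \cite{AFJMS} showed that $\Theta(\log m)$ is the best PoA of local ordering policies. Caragiannis \cite{Car} obtained $O(\log m/\log\log m)$ with the preemptive policy \textsf{BCOORD}, whose dynamics can cycle and which is not known to guarantee an equilibrium. For potential games the bound $O(\log m)$ was reached by \textsf{ACOORD} \cite{Car} and by the policy \textsf{Balance} of Cohen, D\"urr and Thang \cite{CDT}.

The closest work to ours is that of Caragiannis and Fanelli \cite{CF}. Their anonymous policy \textsf{DCOORD} has PoA $O(\log m)$ and constant PoS. It charges marginal contributions to a combination of $L^d$ and $\sum_j p_{ij}^d$. Our policy \textsf{Margin} has the same form, with a different set function. We take from \cite{Car,CF} the normalization by $q_j$, the potential argument and the deviation of a job to its fastest machine. Marginal contribution rules are also standard in cost sharing; see \cite{GMW}.

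Abed and Huang \cite{AH} proved the lower bound $\Omega(\log m/\log\log m)$ for the makespan. Their result covers deterministic mechanisms that are symmetric and satisfy independence of irrelevant alternatives, and randomized mechanisms that are symmetric and unbiased. Theorem~\ref{thm:lower} drops these assumptions. Like earlier lower bounds, it uses jobs that are restricted to a few machines.

For finite $k$, Cohen, D\"urr and Thang \cite{CDT} proved that shortest-processing-time-first (\textsf{SPT}) has PoA $O(k)$. They gave a lower bound $\Omega(k/\log k)$ for deterministic strongly-local policies without preemption or idle time, and raised it to $\Omega(k)$ in the conference version \cite{CDTw}. Thus \textsf{Layer} beats every policy of that class for large $k$. Cole et al.\ \cite{CCGMO} treated $k=1$ with weights, and Bhattacharya et al.\ \cite{BIKM} analyzed a wide class of policies, including for $\ell_k$-norms. We know of no earlier policy with PoA $o(k)$. The decomposition of a machine by thresholds on $p_{ij}/w_j$ appears in the analyses of \cite{CCGMO,CDT}; we use it to define the policy itself.

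\subsection{Organization}

Section~\ref{sec:smooth} defines the set function and proves its smooth inequality. Section~\ref{sec:lk} contains the policy \textsf{Layer} and the lower bounds. Section~\ref{sec:infty} treats the makespan and the norms with $k\ge\ln m$.

\section{Smooth Inequalities}\label{sec:smooth}

Fix a real number $d\ge2$ and put
\[
\delta=\frac1{\ln(d+6)},\qquad D=\delta^2d,\qquad A=\frac{\delta D}{(1-\delta)^{d+1}},\qquad G=\max\Big\{1,\frac{\delta D}2\Big\},
\]
\[
z=\frac d{\ln(1+G/2)},\qquad \beta=d(1+A),\qquad \lambda=(1+z)^d+AD^d .
\]
We have $\delta<1/2$, $D\le d$ and $\beta,\lambda\ge1$. As $d\to\infty$, we have $\ln A=O(d/\ln d)$ and $G=d^{1-o(1)}$. Hence $z\sim d/\ln d$ and $A^{1/d}D=O(d/\ln^2d)$, and therefore
\begin{equation}\label{eq:asym}
\beta^{1/d}=1+o(1),\qquad \lambda^{1/d}=(1+o(1))\frac d{\ln d}.
\end{equation}
By continuity, $\beta^{1/d}=O(1)$ and $\lambda^{1/d}=O(d/\ln d)$ uniformly over $d\ge2$.

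In this section each job $j$ has a single size $p_j>0$. For a finite set $S$ of jobs, define
\[
L(S)=\sum_{j\in S}p_j,\qquad N(S)=\max_{U\subseteq S}\frac{L(U)}{1+|U|/D},\qquad \phi(S)=L(S)^d+A\,N(S)^d .
\]
The maximum is attained by a set consisting of the largest jobs, so $\phi$ is easy to compute. For any job $j$, whether or not it belongs to $S$, let
\[
\Delta_j(S)=\phi(S\cup\{j\})-\phi(S\setminus\{j\}),\qquad\text{and let}\qquad M(S)=\sum_{j\in S}\Delta_j(S).
\]
We will often use that
\begin{equation}\label{eq:slope}
(u-v)u^{d-1}\le u^d-v^d\le d(u-v)u^{d-1}\qquad\text{for }0\le v\le u.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $L=L(S)$. Then $L^d\le\phi(S)\le(1+A)L^d$, and
\[
p_jL^{d-1}\le\Delta_j(S)\le\beta p_jL^{d-1}\qquad\text{for all }j\in S.
\]
In particular, $L^d\le M(S)\le\beta L^d$.
\end{lemma}
\begin{proof}
The first claim follows from $0\le N(S)\le L$. Removing $j$ from a set $U$ lowers $L(U)$ by at most $p_j$ and does not increase $|U|$. So $0\le N(S)-N(S\setminus\{j\})\le p_j$. Now apply \eqref{eq:slope} to both terms of $\phi$.
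\end{proof}

The next lemma is the purpose of the term $AN^d$. The lower bound on $M(S)$ improves by a factor $G$, whatever the sizes of the jobs.

\begin{lemma}\label{lem:gain}
For every set $S$, it holds that $M(S)\ge G\,L(S)^d$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, it suffices to prove $M(S)\ge\frac{\delta D}2L(S)^d$ for nonempty $S$. Write $L=L(S)$, $N=N(S)$ and $\theta=N/L$. Split each size as $p_j=u_j+a_j$, where $u_j=\min\{p_j,N/D\}$.

By the definition of $N$, the maximum of $L(U)-|U|N/D$ over $U\subseteq S$ equals $N$. This maximum is also $\sum_{j\in S}\max\{0,p_j-N/D\}$. Hence
\begin{equation}\label{eq:split}
\sum_{j\in S}a_j=N,\qquad\sum_{j\in S}u_j=L-N.
\end{equation}

Consider the term $L^d$ first. Let $y=u_j/L$, so that $y\le\min\{1,1/D\}$. Since $(1-y)^d\le e^{-dy}\le1/(1+dy)$ and $D\le d$,
\[
L^d-(L-p_j)^d\ge L^d\big(1-(1-y)^d\big)\ge L^d\frac{dy}{1+d/D}\ge\frac D2\,u_jL^{d-1}.
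\]

Consider now the term $N^d$. Let $N_j=N(S\setminus\{j\})$, attained by a set $U\subseteq S\setminus\{j\}$. We claim that $N_j\le NL/(L+a_j)$. This is clear if $U$ is empty. Otherwise, \eqref{eq:split} gives $L(U)-|U|N/D\le N-a_j$, that is, $1+|U|/D\ge(L(U)+a_j)/N$. So
\[
N_j\le\frac{N\,L(U)}{L(U)+a_j}\le\frac{NL}{L+a_j},
\]
as claimed. It follows that $N-N_j\ge Na_j/(2L)$, and by \eqref{eq:slope} that $N^d-N_j^d\ge N^da_j/(2L)$.

Summing both estimates over $j\in S$ and using \eqref{eq:split}, we obtain
\[
M(S)\ge\Big(\frac D2(1-\theta)+\frac A2\theta^{d+1}\Big)L^d .
\]
If $\theta\le1-\delta$, the first term in the bracket is at least $\delta D/2$. Otherwise the second term is, by the choice of $A$.
\end{proof}

All our upper bounds on the PoA rest on the following inequality.

\begin{lemma}\label{lem:smooth}
For any two sets of jobs $S$ and $T$, not necessarily disjoint,
\[
\sum_{j\in T}\Delta_j(S)\le\frac12M(S)+\lambda L(T)^d .
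\]
\end{lemma}
\begin{proof}
Write $L=L(S)$ and $Y=L(T)$. Since $L(S\setminus\{j\})\le L$, convexity shows that the first term of $\phi$ contributes at most $(L+p_j)^d-L^d$ to $\Delta_j(S)$. This expression is convex in $p_j$ and vanishes at $0$. Hence its sum over $j\in T$ is at most $(L+Y)^d-L^d$.

For the second term, suppose that $N':=N(S\cup\{j\})$ exceeds $N(S\setminus\{j\})$. A set $U$ attaining $N'$ must then contain $j$, and
\[
L(U)=N'\Big(1+\frac{|U|}D\Big),\qquad L(U\setminus\{j\})\le N'\Big(1+\frac{|U|-1}D\Big).
\]
Subtracting gives $N'\le Dp_j$. So in every case the second term contributes at most $A(Dp_j)^d$ to $\Delta_j(S)$, and at most $AD^dY^d$ to the sum.

If $L\ge zY$, then $(L+Y)^d\le e^{d/z}L^d=(1+G/2)L^d$. Otherwise $(L+Y)^d\le(1+z)^dY^d$. In both cases,
\[
\sum_{j\in T}\Delta_j(S)\le\frac G2L^d+\big((1+z)^d+AD^d\big)Y^d,
\]
and Lemma~\ref{lem:gain} concludes the proof.
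\end{proof}

From now on we write $L_i$, $\phi_i$, $\Delta_{ij}$ and $M_i$ for these quantities when the sizes are the processing times $p_{ij}$ on machine $i$.

\section{$\ell_k$-norms of Completion Times}\label{sec:lk}

\paragraph{Policy \textsf{Layer}}
Let $1\le k<\infty$ and $d=k+1$. For $s>0$, let $\vect x(i,s)=\{j\in\vect x(i):p_{ij}/w_j\le s\}$. The completion time of a job $j$ on machine $i$ is given by
\[
w_jc_j^k(\vect x)=\int_{p_{ij}/w_j}^\infty\Delta_{ij}(\vect x(i,s))\,\frac{ds}{s^2}.
\]
The set $\vect x(i,s)$ changes at finitely many values of $s$, so the integral reduces to a finite sum. The policy is anonymous and strongly-local, and it does not depend on $m$.

\begin{lemma}\label{lem:layer}
Policy \textsf{Layer} is feasible and induces potential games, with potential
\[
\Phi(\vect x)=\sum_i\int_0^\infty\phi_i(\vect x(i,s))\,\frac{ds}{s^2}.
\]
\end{lemma}
\begin{proof}
Let $\sigma=p_{ij}/w_j$. By Lemma~\ref{lem:basic},
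\[
w_jc_j^k(\vect x)\ge p_{ij}L_i(\vect x(i,\sigma))^k\int_\sigma^\infty\frac{ds}{s^2}=w_jL_i(\vect x(i,\sigma))^k .
\]
Ordering the jobs of machine $i$ by $p_{ij}/w_j$ now shows feasibility. Moreover, $w_jc_j^k(\vect x)$ is exactly the amount by which $\Phi$ drops when job $j$ is deleted. So a move of job $j$ changes $\Phi$ and $w_jc_j^k$ by the same amount.
\end{proof}

\subsection{Upper bounds of the PoA and the PoS}

We compare all costs with the quantity
\[
V(\vect x)=\sum_i\int_0^\infty L_i(\vect x(i,s))^d\,\frac{ds}{s^2}.
\]

\begin{lemma}\label{lem:opt}
If $\vect x^*$ is the assignment of an optimal schedule, then $V(\vect x^*)\le d\cdot\OPT^k$.
\end{lemma}
\begin{proof}
Let $C_j$ be the completion times in that schedule. Fix $i$ and $s$, and list the jobs of $\vect x^*(i,s)$ in order of completion. Let $P_j$ be the total processing time of this list up to and including $j$. Then $C_j\ge P_j$, so \eqref{eq:slope} gives $d\,p_{ij}C_j^k\ge P_j^d-(P_j-p_{ij})^d$. The sum over $j$ telescopes, and
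\[
L_i(\vect x^*(i,s))^d\le d\sum_{j\in\vect x^*(i,s)}p_{ij}C_j^k .
\]
Integrate against $ds/s^2$, using $p_{ij}\int_{p_{ij}/w_j}^\infty ds/s^2=w_j$, and sum over $i$.
\end{proof}

\begin{theorem}\label{thm:layer}
For the $\ell_k$-norm, policy \textsf{Layer} has PoA at most $(2d\lambda)^{1/k}$ and PoS at most $\beta^{2/k}$. These bounds are $O(k/\log(k+1))$ and $O(1)$ for all $k\ge1$. As $k\to\infty$, they are $(1+o(1))k/\ln k$ and $1+o(1)$.
\end{theorem}
\begin{proof}
Summing the definition of the policy over all jobs gives
\[
C^k(\vect x)=\sum_i\int_0^\infty M_i(\vect x(i,s))\,\frac{ds}{s^2}.
\]
Let $\vect x$ be an equilibrium and let $\vect x^*$ be as in Lemma~\ref{lem:opt}. We apply Lemma~\ref{lem:smooth} for each $i$ and $s$, with $S=\vect x(i,s)$ and $T=\vect x^*(i,s)$:
\[
C^k(\vect x)\le\sum_jw_jc_j^k(x^*_j,x_{-j})
=\sum_i\int_0^\infty\sum_{j\in\vect x^*(i,s)}\Delta_{ij}(\vect x(i,s))\,\frac{ds}{s^2}
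\le\frac12C^k(\vect x)+\lambda V(\vect x^*).
\]
Hence $C^k(\vect x)\le2d\lambda\,\OPT^k$.

Now let $\vect x$ minimize $\Phi$. It is an equilibrium, and by Lemmas~\ref{lem:basic} and~\ref{lem:opt},
\[
C^k(\vect x)\le\beta V(\vect x)\le\beta\Phi(\vect x)\le\beta\Phi(\vect x^*)\le\beta(1+A)V(\vect x^*)\le\beta^2\OPT^k .
\]
The estimates follow from \eqref{eq:asym}.
\end{proof}

\subsection{Lower bounds of the PoA}

Fix any local mechanism. If it is randomized, the cost of a job is its expected completion time, and the social cost is the expected norm of the completion times.

For each pair of distinct machines $a,b$ we create a job $ab$, with a fixed identity and unit weight. It has processing time $1$ on $a$ and $b$, and $\infty$ elsewhere. For a set $U$ of machines with $b\in U$ and $a\notin U$, let $c_a(b,U)$ be the cost of job $ab$ on machine $a$ when $a$ holds exactly the jobs $au$, $u\in U$. This value is well defined by locality. We use no other property of it.

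Consider a rooted tree whose nodes are distinct machines, and let $\Gamma(a)$ be the set of children of node $a$. The tree defines an instance, whose jobs are its edges. It also defines a profile, in which every job is on the parent end of its edge. This profile is an equilibrium if and only if
\begin{equation}\label{eq:stable}
c_a(b,\Gamma(a))\le c_b(a,\Gamma(b)\cup\{a\})\qquad\text{for every node $a$ and every }b\in\Gamma(a).
\end{equation}
In that case we call the tree \emph{stable}.

\begin{lemma}\label{lem:tree}
Let $r\ge2$ be an integer and $m\ge(2r)^{2r+3}$. There is a stable tree with at most $r^{2r}$ nodes whose root has $r$ children.
\end{lemma}
\begin{proof}
Let $Q=r^{2r}$. A rooted tree of height at most $2r-1$, with at most $r$ children per node, has at most $Q$ nodes. A \emph{$t$-tree} is a stable tree of height at most $t$ with at most $r$ children per node. A single node is a $0$-tree. Put $\xi_t=(2r-t)Q$.

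For distinct machines $a,b$ and $0\le t\le2r-2$, define
\[
\mu_t(a,b)=\min_X\ \max_\tau\ c_a\big(b,\Gamma_\tau(a)\cup\{b\}\big).
\]
Here $X$ ranges over the sets of machines with $b\in X$, $a\notin X$ and $|X|\le\xi_t$, and $\tau$ ranges over the $t$-trees rooted at $a$ that avoid $X$. In words, $\mu_t(a,b)$ is a cost that $a$ can be made to charge the newcomer $ab$ even if $\xi_t$ machines are unavailable. Let $X_t(a,b)$ be a set attaining the minimum.

\medskip\noindent\emph{Choice of the root.}
In every pair of machines one of the two, say $a$, satisfies $\mu_t(a,b)\le\mu_t(b,a)$ for at least $r$ of the $2r-1$ values of $t$. Label the pair with such a machine and with a set of $r$ such values. There are $m(m-1)/2$ pairs and at most $m2^{2r-1}$ labels. So there are a machine $a$, values $t_1<\dots<t_r$ and a set $W$ of at least $(m-1)/4^r\ge4r^3Q$ other machines such that
\begin{equation}\label{eq:win}
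\mu_{t_s}(a,b)\le\mu_{t_s}(b,a)\qquad\text{for all }b\in W,\ 1\le s\le r.
\end{equation}

\medskip\noindent\emph{Choice of its children.}
Join two distinct machines $b,b'\in W$ if, for some $s$, we have $b'\in X_{t_s}(a,b)$ or $b\in X_{t_s}(a,b')$. This graph has at most $|W|\,r(\xi_0-1)$ edges, so its average degree is at most $4r^2Q-1$. By Tur\'an's theorem, a graph with $v$ vertices and average degree $\bar d$ has an independent set of size at least $v/(\bar d+1)$. Hence there is an independent set $Z\subseteq W$ with $|Z|=r$.

\medskip\noindent\emph{Construction.}
Put $t_0=-1$. We prove the following claim by induction on $s=0,\dots,r$.
\begin{quote}
Let $U\subseteq Z$ with $|U|=s$, and let $X$ be a set of at most $\xi_{t_s+1}$ machines, disjoint from $U\cup\{a\}$. Then there is a $(t_s+1)$-tree rooted at $a$ that avoids $X$ and has $\Gamma(a)=U$.
\end{quote}
The case $s=r$, $X=\emptyset$ proves the lemma. For $s=0$, take the single node $a$.

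Let $s\ge1$, $t=t_s$ and $b\in U$. Since $Z$ is independent, the set $X_t(a,b)$ is disjoint from $(U\setminus\{b\})\cup\{a\}$. Its size is at most $\xi_t\le\xi_{t_{s-1}+1}$. By induction there is a $(t_{s-1}+1)$-tree, hence a $t$-tree, rooted at $a$ that avoids $X_t(a,b)$ and has $\Gamma(a)=U\setminus\{b\}$. The choice of $X_t(a,b)$ and \eqref{eq:win} give
\begin{equation}\label{eq:block}
c_a(b,U)\le\mu_t(a,b)\le\mu_t(b,a)\qquad\text{for every }b\in U.
\end{equation}

Start from the star with root $a$ and leaves $U$, and treat the machines $b\in U$ one at a time. Let $X'$ consist of $X$ and of all nodes of the current tree except $b$. The current tree has height at most $t+1\le2r-1$, so $|X'|\le\xi_{t+1}+Q=\xi_t$. Also $a\in X'$ and $b\notin X'$. By the definition of $\mu_t(b,a)$, there is a $t$-tree rooted at $b$ that avoids $X'$ and satisfies
\[
c_b(a,\Gamma(b)\cup\{a\})\ge\mu_t(b,a).
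\]
Attach this tree at $b$.

In the final tree, the edges at $a$ satisfy \eqref{eq:stable} because of \eqref{eq:block}. Every other edge satisfies \eqref{eq:stable} because its two ends have the same children as in the attached tree that contains it. This proves the claim.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\kappa=2+\min\{k,\ln m\}$. As $\kappa\to\infty$, every local mechanism has PoA at least $(\frac1{2e}-o(1))\kappa/\ln\kappa$ for the $\ell_k$-norm. For the makespan, its PoA is at least $(\frac12-o(1))\ln m/\ln\ln m$.
\end{theorem}
\begin{proof}
Let $r$ be the largest integer with $(2r)^{2r+3}\le\min\{e^k,m\}$. Then $r=(\frac12-o(1))\kappa/\ln\kappa$. In the equilibrium given by Lemma~\ref{lem:tree} the root has load $r$. So some job completes at time $r$ or later, whatever the random choices of the mechanism.

If instead every job goes to the child end of its edge, all jobs can complete at time $1$. Hence $\OPT\le(r^{2r})^{1/k}\le e$ for finite $k$, and $\OPT=1$ for the makespan.
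\end{proof}

The PoA is always at least $1$, so Theorem~\ref{thm:main}(b) follows for all $\kappa$. We now show that the leading constant of \textsf{Layer} cannot be lowered without giving up one of its other properties.

\begin{theorem}\label{thm:sharp}
For each $k$, consider a deterministic anonymous strongly-local policy, used on all machines and for all $m$. If its PoS is $1+o(1)$ as $k\to\infty$, then its PoA is at least $(1-o(1))k/\ln k$.
\end{theorem}
\begin{proof}
Let the PoS be $1+\varepsilon$, where $\varepsilon=o(1)$. Let $g(n,p)$ be the common cost of $n$ unit-weight jobs of size $p$ that are alone on a machine. Feasibility gives $g(n,p)\ge np$. The instance in which these jobs have no other choice gives $g(n,p)\le(1+\varepsilon)np$.

Fix $\eta\in(0,1)$, let $k$ be large, and put
\[
n_1=\lfloor k/\ln k\rfloor,\qquad n_0=\lceil(1-\eta)n_1\rceil,\qquad \gamma=(1+\varepsilon)n_0/n_1,\qquad P=n_1^{\,n_1-n_0+1}\le ke^{\eta k}.
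\]
Since $\gamma\to1-\eta$ and $e^\eta(1-\eta)<1$, we have $P\gamma^k\le1/2$ for large $k$.

We again use a tree of machines in which each edge is a job, restricted to its two ends and placed on the parent end. A node of type $(n,t)$ has $n$ children, and all its incident edges have processing time $\gamma^t$ on it. The root has type $(n_1,0)$. For a large integer $T$, the children of a node of type $(n,t)$ are as follows.
\begin{itemize}
\item If $n>n_0$, they have type $(n-1,t)$.
\item If $n=n_0$ and $t<T$, they have type $(n_1-1,t+1)$.
\item If $n=n_0$ and $t=T$, they are leaves, on which the incident job has processing time $n_1\gamma^{T+1}$.
\end{itemize}
In the first case, a job that moves to the child end keeps the cost $g(n,\gamma^t)$. In the other two cases it pays at least $n_1\gamma^{t+1}\ge g(n_0,\gamma^t)$. So the profile is an equilibrium, and its social cost is at least $n_1$.

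For each $t$, at most $P^{t+1}$ nodes have a type $(\cdot,t)$, and there are at most $P^{T+1}$ leaves. Sending each job to the child end gives, for $T$ large enough,
\[
\OPT^k\le\sum_{t=0}^TP^{t+1}\gamma^{tk}+n_1^k(P\gamma^k)^{T+1}\le3P .
\]
The PoA is thus at least $n_1(3P)^{-1/k}\ge(e^{-\eta}-o(1))k/\ln k$. As $\eta$ was arbitrary, the theorem follows.
\end{proof}

\section{The $\ell_\infty$-norm and Large Values of $k$}\label{sec:infty}

In this section the policies are local, the parameter $d$ depends on $m$, and $h=d-1$. Let $L(\vect x)=\max_iL_i(\vect x(i))$ be the maximum load.

\subsection{Policy \textsf{Margin}}

The social cost is the makespan. The completion time of a job $j$ on machine $i$ is
\[
c_j(\vect x)=\left(\frac{\Delta_{ij}(\vect x(i))}{q_j}\right)^{1/h}.
\]

\begin{lemma}\label{lem:margin}
Policy \textsf{Margin} is feasible and induces potential games, with potential $\Phi(\vect x)=\sum_i\phi_i(\vect x(i))$. Every equilibrium $\vect x$ satisfies $C(\vect x)\le(2d\beta)^{1/h}L(\vect x)$.
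\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic} and $p_{ij}\ge q_j$, the cost of each job is at least the load of its machine. So the policy is feasible. A move of job $j$ changes $\Phi$ and $q_jc_j^h$ by the same amount, so $\Phi$ is a potential.

Let $\vect x$ be an equilibrium, let $L=L(\vect x)$, and let $j$ be a job on machine $i$. If $q_j\ge L/h$, then $p_{ij}/q_j\le h$, and Lemma~\ref{lem:basic} gives $c_j^h\le h\beta L^h$. Otherwise, compare $c_j$ with the cost that $j$ would have on a machine where its processing time is $q_j$. The same lemma gives $c_j^h\le\beta(L+q_j)^h\le e\beta L^h$. Both $h$ and $e$ are at most $2d$.
\end{proof}

\begin{theorem}\label{thm:margin}
Fix $\varepsilon>0$ and let $d=\max\{2,\varepsilon^{-1}\ln m\}$. For the makespan, as $m\to\infty$, policy \textsf{Margin} has
\[
\mathrm{PoA}\le\Big(\frac{e^\varepsilon}\varepsilon+o(1)\Big)\frac{\ln m}{\ln\ln m}
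\qquad\text{and}\qquad \mathrm{PoS}\le e^\varepsilon+o(1).
\]
\end{theorem}
\begin{proof}
Let $\vect x^*$ be an optimal assignment, so that $L(\vect x^*)=\OPT$. In an equilibrium $\vect x$, no job $j$ gains by moving to $x^*_j$. Raise these inequalities to the power $h$, multiply them by $q_j$ and add them up. By Lemma~\ref{lem:smooth},
\[
\sum_iM_i(\vect x(i))\le\sum_i\sum_{j\in\vect x^*(i)}\Delta_{ij}(\vect x(i))\le\frac12\sum_iM_i(\vect x(i))+\lambda m\,\OPT^d .
\]
Hence $L(\vect x)^d\le\sum_iM_i(\vect x(i))\le2\lambda m\,\OPT^d$.

If $\vect x$ minimizes $\Phi$, then $L(\vect x)^d\le\Phi(\vect x)\le\Phi(\vect x^*)\le\beta m\,\OPT^d$. With Lemma~\ref{lem:margin} we get
\[
\mathrm{PoA}\le(2d\beta)^{1/h}(2\lambda m)^{1/d},\qquad \mathrm{PoS}\le(2d\beta)^{1/h}(\beta m)^{1/d}.
\]
It remains to use $m^{1/d}\le e^\varepsilon$ and \eqref{eq:asym}.
\end{proof}

For $\varepsilon=1$, the last two bounds prove Theorem~\ref{thm:main}(a) for $k=\infty$ and all $m$.

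\subsection{Policy \textsf{Block}}

Let $\max\{1,\ln m\}\le k<\infty$. The number of jobs may be much larger than $2^k$, so the $\ell_k$-norm need not be close to the makespan. We therefore group the jobs into classes and run \textsf{Margin} within each class. Earlier classes get priority, as earlier jobs do in \textsf{ACOORD} \cite{Car}.

Put $d=\max\{2,\ln m\}$ and $K=14^{k+1}$. For $a\in\mathbb Z$, class $a$ is the set $J_a=\{j:K^a\le q_j/w_j<K^{a+1}\}$. Let $\vect x_a(i)=\vect x(i)\cap J_a$, and let $B_{ia}=\sum_{b<a}L_i(\vect x_b(i))$ be the load of the earlier classes on machine $i$. The completion time of a job $j\in\vect x_a(i)$ is
\[
c_j(\vect x)=2\left(B_{ia}^h+\frac{\Delta_{ij}(\vect x_a(i))}{q_j}\right)^{1/h}.
\]
This policy is local and anonymous.

\begin{lemma}\label{lem:blockpot}
Policy \textsf{Block} is feasible and induces potential games. More precisely, let
\[
\Phi_a(\vect x)=\sum_i\Big(\phi_i(\vect x_a(i))+B_{ia}^h\sum_{j\in\vect x_a(i)}q_j\Big).
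\]
Every improving move decreases lexicographically the vector $(\Phi_a(\vect x))_a$, indexed by the nonempty classes in increasing order.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, $c_j\ge2\max\{B_{ia},L_i(\vect x_a(i))\}\ge B_{ia}+L_i(\vect x_a(i))$. Ordering the jobs by class shows feasibility. A move of $j\in J_a$ leaves $\Phi_b$ unchanged for $b<a$, and changes $\Phi_a$ and $q_j(c_j/2)^h$ by the same amount.
\end{proof}

Let $O_a$ be the optimal makespan of the jobs of $J_a$ alone, with $O_a=0$ if $J_a$ is empty. Note that $\sum_{j\in J_a}q_j\le mO_a$. Define
\[
Y_a=\sum_{b\le a}7^{a-b}O_b\ \ge O_a .
\]

\begin{lemma}\label{lem:blockcost}
In every equilibrium, each job $j\in J_a$ has $c_j\le24\beta^{1/h}RY_a$, where $R=\lambda^{1/d}$. In an equilibrium that minimizes $(\Phi_a)_a$ lexicographically, the same holds with $R=\beta^{1/d}$.
\end{lemma}
\begin{proof}
Let $\vect x$ be an equilibrium. Put $H_a=\max_iL_i(\vect x_a(i))$ and $B_a=\sum_{b<a}H_b$, so that $B_{ia}\le B_a$ for all $i$. Let $\vect y$ be an assignment of $J_a$ with maximum load $O_a$.

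No job $j\in J_a$ gains by moving to $y_j$. Adding these inequalities in terms of $q_j(c_j/2)^h$, and applying Lemma~\ref{lem:smooth}, we get
\begin{align*}
\sum_iM_i(\vect x_a(i))&\le B_a^h\sum_{j\in J_a}q_j+\sum_i\sum_{j\in\vect y(i)}\Delta_{ij}(\vect x_a(i))\\
&\le mO_aB_a^h+\frac12\sum_iM_i(\vect x_a(i))+\lambda mO_a^d .
\end{align*}
So $H_a^d\le2m(O_aB_a^h+\lambda O_a^d)$.

If $\vect x$ is a lexicographic minimizer, reassigning $J_a$ according to $\vect y$ cannot decrease $\Phi_a$. Hence $H_a^d\le\Phi_a(\vect x)\le m(O_aB_a^h+\beta O_a^d)$.

In both cases $H_a^d\le4m\max\{B_a,RO_a\}^d$, because $R\ge1$. Since $(4m)^{1/d}\le2e<6$, we obtain
\[
B_{a+1}=B_a+H_a\le7B_a+6RO_a .
\]
As $B_a=0$ up to the first nonempty class, induction gives $B_{a+1}\le6RY_a$.

Finally, a job $j\in J_a$ has $q_j\le H_a$, and it does not gain by moving to a machine where its processing time is $q_j$. By Lemma~\ref{lem:basic},
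\[
c_j\le2\big(B_a^h+\beta(2H_a)^h\big)^{1/h}\le4\beta^{1/h}(B_a+H_a)\le24\beta^{1/h}RY_a .
\]
\end{proof}

\begin{lemma}\label{lem:blockopt}
It holds that $\sum_aY_a^{k+1}K^{-a}\le56^{k+1}\,\OPT^k$.
\end{lemma}
\begin{proof}
In an optimal schedule, let $F$ be the set of jobs of $J_a$ that complete after time $O_a/2$. The other jobs of $J_a$ put load at most $O_a/2$ on each machine. Moving every job of $F$ to its fastest machine thus gives an assignment of $J_a$ with maximum load at most $O_a/2+\sum_{j\in F}q_j$. Hence $\sum_{j\in F}q_j\ge O_a/2$, and $\sum_{j\in F}w_j\ge O_a/(2K^{a+1})$. Summing over the classes,
\[
\OPT^k\ge\sum_a(O_a/2)^{k+1}K^{-a-1}=28^{-(k+1)}\sum_a(14^{-a}O_a)^{k+1}.
\]
On the other hand, $14^{-a}Y_a=\sum_{t\ge0}2^{-t}\,14^{-(a-t)}O_{a-t}$. By Minkowski's inequality,
\[
\sum_aY_a^{k+1}K^{-a}=\sum_a(14^{-a}Y_a)^{k+1}\le2^{k+1}\sum_a(14^{-a}O_a)^{k+1}.
\]
The two estimates together give the lemma.
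\end{proof}

\begin{theorem}\label{thm:block}
Let $\max\{1,\ln m\}\le k<\infty$ and $d=\max\{2,\ln m\}$. For the $\ell_k$-norm, policy \textsf{Block} has PoA $O(d/\log d)$ and PoS $O(1)$, with absolute constants.
\end{theorem}
\begin{proof}
The total weight of $J_a$ is at most $K^{-a}\sum_{j\in J_a}q_j\le mY_aK^{-a}$. By Lemmas~\ref{lem:blockcost} and~\ref{lem:blockopt}, an equilibrium $\vect x$ satisfies
\[
C^k(\vect x)\le m\,(24\beta^{1/h}R)^k\sum_aY_a^{k+1}K^{-a}\le m\,(24\beta^{1/h}R)^k\,56^{k+1}\,\OPT^k .
\]
Since $m^{1/k}\le e$ and $\beta^{1/h}\le\beta^{2/d}=O(1)$, we get $C(\vect x)=O(R)\cdot\OPT$. By \eqref{eq:asym}, $R=O(d/\log d)$ for every equilibrium, and $R=O(1)$ for the lexicographic minimizer.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
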